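# Dark-state relaxation in organic microcavities: Exact decay law, algebraic tail, and the limit on triplet harvesting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the relaxation of dark states in a disordered singlet–triplet Tavis–Cummings model with a leaky cavity, for a single excitation and a large number $N$ of molecules. The dark population decays on times $t\sim N$. We prove that on this scale the emitted fraction is independent of the sample and follows an explicit nonexponential law, valid at any disorder strength. Its initial slope is the golden-rule rate, but it ends in a $t^{-1/2}$ tail, whose amplitude we determine. When only the spin-orbit coupling is disordered, the golden rule overestimates the photon yield for every choice of cavity. For a narrow flat band of width $W$ and a nonradiative rate $\gamma\ll W/N$, the smallest possible loss is $\frac32(\pi N\gamma/W)^{2/3}$, whereas the golden rule predicts $2\pi N\gamma/W$.

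## I. Introduction

Strong matter-light coupling has been proposed as a way to obtain light from the triplet excitons of organic materials [1,2]. The main obstacle is that almost all collective excitations of $N$ molecules are dark, so they do not feed the polaritons [2,3].

Zeb and Masood [4] showed that a disorder of width $\Delta_\lambda$ in the spin-orbit coupling connects the dark bands to the polaritons. Treating this connection as weak, they found squared matrix elements $\mathcal R_{\pm,x}\propto\Delta_\lambda^2$ for use in a rate equation. The disordered Tavis–Cummings model has since been solved in the thermodynamic limit [5–8] and studied with phonons [9]. In particular, Dubail *et al.* [5] found an escape probability that grows linearly in time, and Engelhardt and Cao [6] found a relaxation rate proportional to the cavity density of states.

Such rates cannot settle how much of the dark population is emitted. They are of order $1/N$, and so are the level spacing and the couplings among dark states that are dropped in Ref. [4]. The discreteness of the spectrum therefore matters before the decay is complete. This is known for closed systems [10,11].

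The closest work on open systems concerns scattering from uncorrelated levels. Gorin *et al.* [12] related the width of a trapped resonance to the spacing of its neighboring levels. The scattering-matrix correlations of this ensemble with Porter–Thomas couplings were studied in Ref. [13]. For one channel they are equivalent to a coupling average of the yield considered here, and we claim no novelty for that special case. Our disorder average follows the generating-functional method used by Bogomolny, Gerland and Schmit [14] for a Hermitian rank-one perturbation.

In this work, we find the full relaxation law of a dark state of given energy and coupling, for arbitrary disorder, detuning and leakage. To our knowledge, this law, its derivation from the finite system, its tail amplitude, and the resulting limits on the yield are new.

Section II reduces the problem to a Poisson average and evaluates it. Section III gives the law and its asymptotics. In Sec. IV we return to pure spin-orbit disorder, compare with the golden rule, and optimize the cavity. The technical estimates are in the appendices.

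## II. Model and calculations

### A. Hamiltonian

Let $|1_P\rangle$ be the one-photon state, and let $|S_i\rangle,|T_i\rangle$ be the singlet and triplet of molecule $i$. The single-excitation Hamiltonian of Ref. [4] is

$$
\hat{\mathcal H}=\omega_c|1_P\rangle\langle1_P|+\sum_{i=1}^N\Big[\hat h_i+\frac{g_i}{\sqrt N}\big(|1_P\rangle\langle S_i|+\text{H.c.}\big)\Big],\qquad
\hat h_i=\begin{pmatrix}\omega_{s,i}&\lambda_i\\ \lambda_i&\omega_{t,i}\end{pmatrix},\tag{1}
$$

where $\hat h_i$ acts on $|S_i\rangle,|T_i\rangle$. Leakage at a rate $\kappa>0$ gives $\hat{\mathcal H}_\kappa=\hat{\mathcal H}-\frac{i\kappa}{2}|1_P\rangle\langle1_P|$.

The molecules are drawn independently from one distribution, which does not depend on $N$. The four real parameters of a molecule may be correlated. We assume only that

1. $g_i$ is bounded, and $g_i\lambda_i\neq0$ with probability one;
2. each eigenvalue $E_{i\pm}$ of $\hat h_i$ has a probability density.

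The molecular eigenstate $|i,\pm\rangle$ has the coupling $v_{i\pm}=g_i\langle S_i|i,\pm\rangle$ and the *weight* $w_{i\pm}=v_{i\pm}^2$. Let $\nu_E(dw)\,dE$ be the mean number of levels per molecule in $dE\,dw$, and let $\rho(E)=\int\nu_E(dw)$. We define

$$
\Sigma(z)=\int dE\int\frac{w\,\nu_E(dw)}{z-E},\qquad \xi(E)=E-\omega_c-\operatorname{Re}\Sigma(E+i0),
$$

$$
p(E)=\frac\kappa2+\pi\int w\,\nu_E(dw)-i\xi(E).\tag{2}
$$

Here $\xi$ is an effective detuning. The function $1/(ip)$ is the photon Green's function of the thermodynamic limit, and it contains all the polariton resonances.

### B. Emission probability and yield

A molecule $i$, chosen uniformly at random, is prepared in the normalized state $|\phi_i\rangle=\sum_\pm c_{i\pm}|i,\pm\rangle$. The amplitudes may be any fixed function of that molecule's parameters. Triplet injection means $|\phi_i\rangle=|T_i\rangle$. This mixture differs from the uniform mixture of the $N-1$ dark triplets by $O(1/N)$.

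The probability of emission before time $t$ is

$$
Q_N(t)=\frac\kappa N\sum_i\int_0^tdt'\,\big|\langle1_P|e^{-i\hat{\mathcal H}_\kappa t'}|\phi_i\rangle\big|^2 .\tag{3}
$$

If all excited states also decay nonradiatively at a rate $\gamma$, the photon yield is $Y_N(\gamma)=\int_0^\infty e^{-\gamma t}dQ_N(t)$. We take $N\to\infty$ at fixed

$$
\tau=t/N,\qquad s=N\gamma .
$$

### C. Reduction to a local problem

Set $\eta=s/2$, $z=\omega+i\eta/N$, and

$$
f(x)=\frac1{\eta+ix},\qquad f_{j\pm}=f\big(N(E_{j\pm}-\omega)\big).
$$

Eliminating the molecular amplitudes from $(z-\hat{\mathcal H}_\kappa)^{-1}$ and using Plancherel's theorem gives $Y_N=N^{-1}\sum_iY^{(i)}$, where

$$
Y^{(i)}=\frac{\kappa N}{2\pi}\int d\omega\,\frac{\big|\sum_\pm c_{i\pm}v_{i\pm}f_{i\pm}\big|^2}{|Z_N|^2},\qquad
Z_N=\frac\kappa2-i(z-\omega_c)+\sum_{j,\pm}w_{j\pm}f_{j\pm}.\tag{4}
$$

This is exact for every $N$, and $\operatorname{Re}Z_N\ge\kappa/2$.

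The cross term in the numerator is bounded by the overlap of two translates of the square-integrable function $|f|$. Their separation $N(E_{i+}-E_{i-})$ diverges, so this term drops out.

In a diagonal term, belonging to a level $(E,w)$, we substitute $x=N(E-\omega)$. That level adds $wf(x)$ to $Z_N$. Appendix A proves that, for almost every $E$, the rest of $Z_N$ can be replaced in the average by

$$
Z=\frac\kappa2-i\xi+\sum_jw_jf(x_j).\tag{5}
$$

Here $(x_j,w_j)$ are Poisson points of intensity $dx\,\nu_E(dw)$, and the sum is the mean-square limit over $|x_j|<R$ as $R\to\infty$. The mean of $Z$ is $p$.

Since the law of $Z$ does not depend on $x$, the $x$ integral is a Lorentzian one. The limiting yield of the level is

$$
Y_{E,w}(s)=\frac{\kappa w}{2\pi}\,\mathbb E\int\frac{dx}{|(\eta+ix)Z+w|^2}
=\mathbb E\,\frac{\kappa w}{s|Z|^2+2w\operatorname{Re}Z}.\tag{6}
$$

### D. Disorder average

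With $I_0$ the modified Bessel function, define

$$
P_0(\alpha,\beta)=e^{-\alpha-\beta}I_0(2\sqrt{\alpha\beta}),\qquad M(\alpha,\beta)=\int_0^\alpha\!\!\int_0^\beta P_0 .\tag{7}
$$

For independent Poisson variables $X,X'$ with means $\alpha,\beta$, we have $P_0=\operatorname{Prob}(X=X')$ and $M=\mathbb E\min(X,X')$. The first derivatives of $M$ are $M_\alpha=\operatorname{Prob}(X<X')$ and $M_\beta=\operatorname{Prob}(X>X')$.

Let $\Lambda(y)=e^{-y}-1+y$. For $a,b\ge0$, the generating functional of the Poisson process gives

$$
\ln\mathbb E\,e^{-aZ-bZ^*}=-ap-bp^*+\int\nu_E(dw')\int dx\,\Lambda\big(w'(af+bf^*)\big).\tag{8}
$$

The inner integral follows from the identity

$$
\int dx\,\Lambda\big(s(\alpha f+\beta f^*)\big)=2\pi s\,M(\alpha,\beta).\tag{9}
$$

To prove it, note that the left side vanishes at $\alpha=0$ or $\beta=0$, by closing the contour in the half plane without a singularity. Next, put $x=\eta\cot(\vartheta/2)$, so that $sf=1-e^{i\vartheta}$ and $s^2|f|^2|dx|=s\,d\vartheta$. The mixed derivative of the left side is then

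$$
s\int_0^{2\pi}d\vartheta\,e^{-\alpha(1-e^{i\vartheta})-\beta(1-e^{-i\vartheta})}=2\pi sP_0,
$$

which proves Eq. (9). Hence $\mathbb E\,e^{-s(\alpha Z+\beta Z^*)}=e^{-sL}$, with

$$
L(\alpha,\beta)=p\alpha+p^*\beta-2\pi\int\nu_E(dw')\,M(w'\alpha,w'\beta).\tag{10}
$$

Because $M\le(\alpha+\beta)/2$, we have $\operatorname{Re}L\ge\kappa(\alpha+\beta)/2$.

Finally, termwise integration of the series for $I_0$ gives

$$
\frac1{s|Z|^2+2w\operatorname{Re}Z}=\frac{s}{|sZ+w|^2-w^2}
=s\iint d\alpha\,d\beta\,P_0(w\alpha,w\beta)\,e^{-s(\alpha Z+\beta Z^*)}.\tag{11}
$$

All such double integrals run over $\alpha,\beta>0$. Equation (11) converges absolutely and can be averaged under the integral sign.

## III. Results and discussion

### A. Exact relaxation law

Equations (6), (10) and (11) give our main result:

$$
\boxed{\,Y_{E,w}(s)=\kappa ws\iint d\alpha\,d\beta\;e^{-w(\alpha+\beta)}I_0\big(2w\sqrt{\alpha\beta}\big)\,e^{-sL(\alpha,\beta)}\,}\tag{12}
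$$

This is a pointwise limit of Laplace transforms of positive measures. By the continuity theorem [15], it equals $\int e^{-s\tau}dQ_{E,w}(\tau)$ for a nondecreasing function $Q_{E,w}$, the emission probability of the level.

*For all $s,\tau>0$, the following limits hold in probability:*

$$
Y_N(s/N)\to\mathcal Y(s)=\mathbb E\sum_\pm|c_\pm|^2\,Y_{E_\pm,w_\pm}(s),\qquad
Q_N(N\tau)\to\mathcal Q(\tau)=\mathbb E\sum_\pm|c_\pm|^2\,Q_{E_\pm,w_\pm}(\tau).\tag{13}
$$

The law therefore describes a single large sample. The first limit is proved in Appendix A. The second follows from it by the continuity theorem, applied along almost surely convergent subsequences. It holds at every $\tau$ because Bessel's inequality gives $0\le dQ_N(N\tau)/d\tau\le\kappa$, so $\mathcal Q$ is continuous.

For the time dependence, multiply Eq. (12) by $s^{\mu-1}$, with $0<\operatorname{Re}\mu<1$, and integrate over $s$. This gives

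$$
\int_0^\infty Q_{E,w}(\tau)\,\tau^{-1-\mu}d\tau=\kappa w\iint d\alpha\,d\beta\,P_0(w\alpha,w\beta)\,L^{-1-\mu}.
$$

The integrals converge absolutely, since $\int_0^\sigma P_0(\alpha,\sigma-\alpha)\,d\alpha=(1-e^{-2\sigma})/2$. Mellin inversion, taken as a principal value, yields at every continuity point

$$
Q_{E,w}(\tau)=\frac{\kappa w}{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}d\mu\,\tau^\mu\iint d\alpha\,d\beta\,\frac{P_0(w\alpha,w\beta)}{L^{1+\mu}}.\tag{14}
$$

At $\xi=0$ the function $L$ is real, and Eq. (12) inverts directly to an integral along the curve $L=\tau$:

$$
Q_{E,w}(\tau)=\kappa w\iint d\alpha\,d\beta\,P_0(w\alpha,w\beta)\,\delta(\tau-L).
$$

If there are also no other levels, this equals $1-e^{-4w\tau/\kappa}$, the Purcell decay of one emitter.

### B. Short times

Rescale $\alpha,\beta$ by $1/s$ in Eq. (12) and use $M\le\alpha\beta$. Dominated convergence gives $sY_{E,w}\to\Gamma$ as $s\to\infty$, where

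$$
\Gamma=\frac{\kappa w}{|p(E)|^2}.\tag{15}
$$

By Karamata's Tauberian theorem [15], $Q_{E,w}\sim\Gamma\tau$ as $\tau\to0$. The rate $\Gamma/N$ is the golden-rule rate for leakage through the polaritons. A rate equation would continue it to $Q=1-e^{-\Gamma\tau}$ and $Y=\Gamma/(\Gamma+s)$.

### C. Long times

The exact law ends quite differently. Define

$$
u=\frac{s(\kappa^2/4+\xi^2)}{\kappa w},\qquad \varepsilon=\frac s{\kappa w},\qquad C_w=\int\nu_E(dw')\sqrt{w'(w+w')}.
$$

Appendix B proves that, for $\varepsilon\le1$ in a fixed unit of energy,

$$
1-Y_{E,w}=u+\pi C_w\sqrt\varepsilon+O\big(u^2+u^{1/2}\varepsilon^{1/3}+\varepsilon^{2/3}\big).\tag{16}
$$

The implied constant depends only on upper bounds for $\rho(E)$ and the weights. It is independent of $\kappa$, $\xi$ and $s$. Since $u^{1/2}\varepsilon^{1/3}\le\varepsilon^{1/12}(u+\sqrt\varepsilon)$, the error is $o(u+\sqrt\varepsilon)$ whenever $u,\varepsilon\to0$.

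For a fixed cavity and $\rho(E)>0$, the $\sqrt\varepsilon$ term dominates as $s\to0$. Now $(1-Y_{E,w})/s$ is the Laplace transform of the monotone function $1-Q_{E,w}$. For a monotone function, a transform asymptotic to $As^{-1/2}$ implies a tail $A/\sqrt{\pi\tau}$ [15]. Therefore

$$
1-Q_{E,w}(\tau)\sim C_w\sqrt{\frac{\pi}{\kappa w\tau}}\qquad(\tau\to\infty).\tag{17}
$$

The excitation is eventually emitted, but the limiting law has an infinite mean emission time. The tail amplitude does not depend on the detuning, so tuning a polariton into resonance with the dark band cannot reduce it.

The derivation shows that the tail comes from molecules with one nearly resonant partner. Such a pair forms an almost dark superposition, which is the trapping mechanism of Ref. [12].

## IV. Disorder in the spin-orbit coupling only

### A. Dark bands

We now take the case for which Ref. [4] computes $\mathcal R_{\pm,x}$. Let $\omega_{s,i}=0$, $\omega_{t,i}=-J<0$ and $g_i=\omega_R$, and let $\lambda_i$ have a density $\mathcal P$, for example a Gaussian.

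The levels satisfy $E(E+J)=\lambda^2$, so the energy fixes the weight:

$$
w(E)=\omega_R^2\frac{E+J}{2E+J},\qquad
\rho(E)=\big[\mathcal P(\ell)+\mathcal P(-\ell)\big]\frac{|2E+J|}{2\ell},\qquad \ell=\sqrt{E(E+J)}.\tag{18}
$$

Thus $\mathcal Y=\int\rho_{\rm in}(E)\,Y_{E,w(E)}\,dE$, where $\rho_{\rm in}$ is the normalized spectrum of the initial population. For triplet injection, $\rho_{\rm in}=\rho E/(2E+J)$. For one uniformly populated band, $\rho_{\rm in}=\rho$ on that band.

### B. Comparison with the golden rule

Put $\tau_H=2\pi\rho$, $k=\kappa/w$ and $q=p/w$, so that $q+q^*=k+\tau_H$ and $\Gamma=k/|q|^2$. After rescaling $\alpha,\beta$ by $1/w$, we have $L=q\alpha+q^*\beta-\tau_HM$. Write

$$
\langle F\rangle=s^2\iint F\,e^{-sL}\,d\alpha\,d\beta,\qquad\text{so that}\qquad Y=k\langle P_0\rangle/s .
$$

Integrating $\partial_\alpha e^{-sL}$, $\partial_\beta e^{-sL}$ and $\partial_\alpha\partial_\beta e^{-sL}$ over the quadrant gives

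$$
\langle q-\tau_HM_\alpha\rangle=\frac1{q^*},\qquad\langle q^*-\tau_HM_\beta\rangle=\frac1q,\qquad
\big\langle(q-\tau_HM_\alpha)(q^*-\tau_HM_\beta)\big\rangle+\frac{\tau_HY}{k}=1.
$$

Adding the first two relations and using $M_\alpha+M_\beta=1-P_0$, we find

$$
|q|^2\langle1\rangle=1+\frac{\tau_H}{k}\Big(1-\frac{sY}{\Gamma}\Big).
$$

Inserting the first two relations into the third, we find

$$
|q|^2\langle1\rangle=1+\tau_H^2\langle M_\alpha M_\beta\rangle+\frac{\tau_HY}{k}.
$$

Equating these gives the exact correction to the golden rule,

$$
Y=\frac\Gamma{\Gamma+s}\Big[1-k\tau_H\langle M_\alpha M_\beta\rangle\Big].\tag{19}
$$

At $\xi\neq0$ the integrand of $\langle M_\alpha M_\beta\rangle$ oscillates. Appendix C shows that the integral is nevertheless a sum of squares, and that

$$
\langle M_\alpha M_\beta\rangle\ge\frac{s^2}{|(1+sq)(2+sq)|^2}>0.\tag{20}
$$

Also, $\Gamma\le4k/(k+\tau_H)^2\le1/\tau_H$. *Wherever $\rho(E)>0$, and for all $\omega_R,\omega_c,\kappa$ and $s$, we therefore have*

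$$
Y<\frac\Gamma{\Gamma+s}\le\frac1{1+2\pi N\rho(E)\gamma}.\tag{21}
$$

The golden rule always overestimates the yield, and the last bound contains no cavity parameter.

The rate $\Gamma$ is largest at $\xi=0$ and $\kappa=2\pi\rho w$, the impedance-matching condition familiar from quantum memories [16]. At small $s$, the golden rule predicts a loss $2\pi\rho s$ there. Equation (16) gives the much larger loss $\sqrt{\pi\rho s}$.

### C. Optimal cavity

In this subsection we assume that $\mathcal P$ is bounded and that $|\lambda|$ lies in a compact interval that excludes zero. Then $\rho$ is bounded and compactly supported, and on its support $w$ lies between two positive constants. There $\xi^4$ is integrable, because the Hilbert transform is bounded on $L^4$ [17]. Define

$$
C_1=\int\frac{\rho_{\rm in}}{w}\,dE,\qquad C_2=\int\rho_{\rm in}\,\rho\sqrt w\,dE .
$$

Here $C_w=\sqrt2\rho w$, and Eq. (16) can be integrated over $E$. For a fixed cavity, the Tauberian argument of Sec. III C gives the tail of the total population,

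$$
1-\mathcal Q(\tau)\sim C_2\sqrt{2\pi/(\kappa\tau)}.\tag{22}
$$

*As $s\to0$, the smallest loss that any cavity can achieve is*

$$
\boxed{\ \inf_{\kappa,\,\omega_c,\,\omega_R}\big[1-\mathcal Y(s)\big]\sim\frac32\,\big(C_1C_2^2\big)^{1/3}(\pi s)^{2/3}\ }\tag{23}
$$

The product $C_1C_2^2$ does not depend on $\omega_R$. To prove Eq. (23), consider

$$
\mathcal F(\kappa)=\frac{s\kappa C_1}4+\pi C_2\sqrt{\frac{2s}\kappa}.
$$

Its minimum is the right side of Eq. (23), and it is attained at

$$
\kappa_*=2\,(\pi C_2/C_1)^{2/3}s^{-1/3}.\tag{24}
$$

At $\kappa=\kappa_*$, with any fixed $\omega_c$ and $\omega_R$, integration of Eq. (16) gives $1-\mathcal Y=\mathcal F(\kappa_*)+O(s^{7/9})$. The value in Eq. (23) is thus achieved.

For the converse, note that $Y$ depends on the cavity only through $\kappa/w$ and $\xi/w$. We may therefore fix $\omega_R$, provided that we allow $\xi(E)$ to be an arbitrary function. Equation (21) gives

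$$
1-Y>\frac{y}{1+y},\qquad y=\frac s\Gamma\ge u+\pi^2\rho^2w^2\varepsilon .\tag{25}
$$

Take any sequence of cavities whose total loss tends to zero. Since $u\ge s\kappa/(4w)$, Eq. (25) forces $b\equiv s\kappa+\sqrt{s/\kappa}\to0$. At energies where $u\le\sqrt b$, Eq. (16) gives, uniformly,

$$
1-Y\ge\frac{s\kappa}{4w}+\pi\rho\sqrt{\frac{2ws}\kappa}-o(b).
$$

At all other energies, Eq. (25) gives $1-Y\ge\sqrt b/(1+\sqrt b)\gg b$, so the same inequality holds. As $b$ is comparable to $\mathcal F(\kappa)$, integration yields $1-\mathcal Y\ge[1-o(1)]\mathcal F(\kappa)$. This proves Eq. (23).

For a narrow flat band of width $W$, we may take $w$ constant and $\rho_{\rm in}=\rho=1/W$. Then

$$
(1-\mathcal Y)_{\min}\simeq\frac32\Big(\frac{\pi N\gamma}W\Big)^{2/3},\qquad
\kappa_*=\frac{2\pi w}W\Big(\frac W{\pi N\gamma}\Big)^{1/3}.
$$

The best cavity is leakier than the impedance-matched one. It accepts a slower initial decay in exchange for weaker pair trapping, and two thirds of its remaining loss is due to the pairs.

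### D. Relation to the squared matrix elements

We finish with a check at leading order in $\Delta_\lambda$, on which none of the results above depends.

Let $\hat{\mathcal H}_B$ be the clean bright Hamiltonian of Ref. [4], with polaritons $\Phi_x$ and symmetric excitons $|\mathcal S_0\rangle,|\mathcal T_0\rangle$. Let $\psi=A|\mathcal S_0\rangle+B|\mathcal T_0\rangle$ have the composition of a clean dark band of energy $E_0$, and let $\tilde\psi$ have $A$ and $B$ exchanged. The result of Ref. [4] then reads $\mathcal R_x\simeq\Delta_\lambda^2|\langle\Phi_x|\tilde\psi\rangle|^2$.

Summing the three polariton paths coherently, and using $(E_0-\hat{\mathcal H}_B)\psi=-\omega_RA|1_P\rangle$, gives the leakage rate summed over the band:

$$
\kappa\Delta_\lambda^2\big|\langle1_P|(E_0-\hat{\mathcal H}_B)^{-1}|\tilde\psi\rangle\big|^2=4\kappa B^2\Delta_\lambda^2/\omega_R^2 .
$$

In our notation, a narrow band has $|p|\simeq w|G|$, where $G$ is the Cauchy transform of its density. If $G$ has no real zero, the dispersion relation for $1/G$ gives $\int\rho\,|G|^{-2}dE=\operatorname{Var}E\simeq4A^2B^2\Delta_\lambda^2$. With $w=\omega_R^2A^2$, the integral $\int\rho\,\Gamma\,dE$ reproduces the same rate. The matrix elements of Ref. [4] thus give the initial slope of our law at weak disorder.

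## V. Summary and outlook

We have obtained the exact large-$N$ relaxation of dark states in a leaky microcavity, Eqs. (12)–(14). The golden rule describes its beginning, while nearly resonant pairs produce a $t^{-1/2}$ tail. For spin-orbit disorder, the true yield is always below the golden-rule yield, and the least achievable loss scales as $(N\gamma)^{2/3}$.

The model contains one excitation, one cavity mode and a common nonradiative rate, and it has no vibrations or dephasing. The pair trapping requires coherence over times of order $N/W$. Small, cold ensembles and engineered emitters are therefore better tests than films at room temperature. Including vibrations and a finite excitation density remains open.

## Appendix A: Convergence and self-averaging

**Convergence of the mean.** Fix $E$ and $x$, and put $\omega=E-x/N$. Let $Z_N'$ be $Z_N$ without the initially excited molecule. We show that $\mathbb E\,e^{-aZ_N'-bZ_N'^*}$ tends to the exponential of Eq. (8).

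By independence, it suffices to find the limit of $N\,\mathbb E(e^{-y_+-y_-}-1)$ for one molecule, where $y_\pm=w_\pm(af_\pm+bf_\pm^*)$ and $\operatorname{Re}y_\pm\ge0$. We write

$$
e^{-y_+-y_-}-1=-\sum_\pm y_\pm+\sum_\pm\Lambda(y_\pm)+(e^{-y_+}-1)(e^{-y_-}-1).
$$

Two standard facts are needed [17]. The Cauchy transform of an integrable function has nontangential limits almost everywhere. Also, a rescaled kernel with an integrable, radially decreasing majorant acts as a multiple of the delta function at every Lebesgue point.

*First term.* We have $N\,\mathbb E\sum_\pm w_\pm f_\pm=i\Sigma(z)$, and $z\to E$ nontangentially. Together with the bare photon part of $Z_N'$, this produces $-ap-bp^*$.

*Second term.* Choose $E$ to be a Lebesgue point of all the moments $\int w^n\nu_E(dw)$, $n\ge0$. In the power series of $\Lambda$, the kernel of order $n\ge2$ is bounded by $\text{const}^n/(1+x^2)$. Each order therefore converges to the corresponding order of Eq. (8). The factor $1/n!$ and the bounded weights allow the sum to be taken.

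*Third term.* It is bounded by a constant times $|f_+f_-|$. If $E_+-E_->d$, one factor is at most $2/(Nd)$. The other is bounded and tends to zero almost surely, so these molecules do not contribute.

For the remaining molecules, use $2|f_+f_-|\le|f_+|^2+|f_-|^2$. Their limiting contribution is at most a constant times the density of their levels at $E$. This density decreases to zero almost everywhere as $d\to0$, because $E_+\neq E_-$.

Now write

$$
|Z_N|^{-2}=\iint da\,db\,e^{-aZ_N-bZ_N^*},
$$

whose integrand is bounded by $e^{-\kappa(a+b)/2}$. The second level of the excited molecule adds only $O(1/N)$ to $Z_N$. Dominated convergence in $a$, $b$, $x$ and the parameters of that molecule proves Eq. (6) and $\mathbb E\,Y_N\to\mathcal Y$. The exceptional energies do not contribute, by assumption 2.

**Self-averaging.** Let $Y_N^R$ be the part of $Y_N$ due to molecules with both levels in the set $\{\rho\le R\}$. Since $Y^{(i)}\le1$, we have $\mathbb E|Y_N-Y_N^R|\to0$ as $R\to\infty$, uniformly in $N$.

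Replace molecule $j$ by an independent copy. We use $|Z_N|\ge\kappa/2$ and

$$
\int dx\,|f(x)|^2|f(x-x')|\le\frac{\text{const}}{1+|x'|}.
$$

Equation (4) then shows that, for $i\ne j$, the change in $Y^{(i)}$ is at most a constant times

$$
\sum_{\pm,E'}\frac1{1+N|E_{i\pm}-E'|},
$$

where $E'$ runs over the four old and new levels of molecule $j$.

Given these levels, the bounds for different $i$ are independent and bounded. When restricted to the retained molecules, each has mean $O(R\ln N/N)$. The term $i=j$ changes by at most one. Hence the mean square change of $Y_N^R$ is $O(\ln^2N/N^2)$.

The Efron–Stein inequality [18] bounds the variance by half the sum of these mean square changes over $j$. Thus $\operatorname{Var}Y_N^R=O(\ln^2N/N)$. Taking $N\to\infty$ and then $R\to\infty$ proves the first limit in Eq. (13).

## Appendix B: Expansion at small loss

We may assume $u\le1$, since otherwise the $u^2$ term makes Eq. (16) trivial. Using $\operatorname{Re}f=\eta|f|^2$, we can write Eq. (6) as

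$$
1-Y=\mathbb E\,F(|V|),\qquad F(y)=\frac{y^2}{1+y^2},\qquad
V=\sqrt\varepsilon\,\big(Z,\ \sqrt{ww_1}f(x_1),\ \sqrt{ww_2}f(x_2),\dots\big).
$$

Here $|V|$ is the Euclidean norm, and $0\le F'(y)\le\min(1,2y)$.

Put $r=\varepsilon^{1/3}$ and split $V=V_0+V_n+V_f$. The constant part has $|V_0|^2=u$. The independent parts $V_n$ and $V_f$ come from the near points, $|x_j|<r$, and the far points, respectively. The Poisson formulas for the mean and variance give

$$
\mathbb E|V_f|^2=O(\varepsilon+\varepsilon/r)=O(\varepsilon^{2/3}).
$$

*No near point.* This event has probability $1-O(r)$. We have $|F(|V|)-F(|V_0|)|\le2|V_0||V_f|+|V_f|^2$. The contribution is therefore $u+O(u^2+u^{1/2}\varepsilon^{1/3}+\varepsilon^{2/3})$.

*Two or more near points.* This event has probability $O(r^2)=O(\varepsilon^{2/3})$.

*One near point.* This event has probability $O(r)$. Replacing $|V|$ by $|V_n|$ therefore costs $O\big(r(u^{1/2}+\varepsilon^{1/3})\big)$. With $A=\varepsilon w'(w+w')$, what remains is

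$$
e^{-2\rho r}\int\nu_E(dw')\int_{-r}^r\frac{A\,dx}{A+\eta^2+x^2}.
$$

The inner integral equals

$$
\frac{\pi A}{\sqrt{A+\eta^2}}+O(A/r)=\pi\sqrt A+O(\eta+\varepsilon^{2/3}).
$$

Since $\eta\le w\sqrt{u\varepsilon}$ and $e^{-2\rho r}=1-O(r)$, this contribution is $\pi C_w\sqrt\varepsilon$ within the stated error. The three cases add up to Eq. (16).

## Appendix C: Positivity of the correction

Call a kernel *positive* if it is a sum of terms $\chi(\alpha)\chi(\beta)$ with $\chi\ge0$. Products and exponentials of positive kernels are positive. The kernel

$$
M=\sum_{n\ge1}\operatorname{Prob}(X\ge n)\operatorname{Prob}(X'\ge n)
$$

is positive, and so is $e^{s\tau_HM}$.

Multiplying the Poisson series for $M_\alpha$ and $M_\beta$ gives

$$
M_\alpha M_\beta=e^{-2\alpha-2\beta}\sum_{m,n}K_{mn}\frac{\alpha^m\beta^n}{m!\,n!}.
$$

Here $K_{mn}=K_{nm}$ is the sum of $\binom mi\binom nj$ over $i<j$ and $m-i>n-j$. For $m\ge n$ the first condition implies the second, and Vandermonde's identity gives

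$$
K_{mn}=\sum_{j<\min(m,n)}\binom{m+n}j .
$$

For $m,n\ge1$, Pascal's rule then yields

$$
K_{mn}=K_{m-1,n}+K_{m,n-1}+\delta_{mn}\binom{2m-1}m,
$$

with $K_{m0}=K_{0n}=0$. The solution of this recurrence is

$$
K_{mn}=\sum_{l=1}^{\min(m,n)}\binom{2l-1}l\binom{m+n-2l}{m-l}
=\sum_{l=1}^{\min(m,n)}\sum_{j\ge0}\binom{2l-1}l\binom{m-l}j\binom{n-l}j .
$$

Thus $M_\alpha M_\beta$ is positive. It follows that $M_\alpha M_\beta\,e^{s\tau_HM}=\sum_\chi\chi(\alpha)\chi(\beta)$, and

$$
\langle M_\alpha M_\beta\rangle=s^2\sum_\chi\Big|\int_0^\infty\chi(\alpha)\,e^{-sq\alpha}d\alpha\Big|^2 .
$$

The sum and the integrals may be exchanged because $\chi\ge0$ and the integral converges with $q$ replaced by $\operatorname{Re}q$.

The term $l=1$, $j=0$, multiplied by the leading term $1$ of the exponential, has $\chi=e^{-\alpha}-e^{-2\alpha}$. Keeping only this term gives Eq. (20).
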